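\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tPhi}{\widetilde{\Phi}}

\begin{document}

\title[Bunchy factors of small splittings]{Bunchy synchronizing factors\\ of small state splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bunchy factor conjecture and the $O(G)$ conjecture generalize the road colouring theorem to graphs of non-constant out-degree. We prove a weak version of both conjectures for all strongly connected graphs. A graph with $n$ vertices and diameter $D$ acquires a bunchy synchronizing factor after a state splitting which adds $O(\min\{n,D\log n\})$ vertices. Any two synchronizing factors of a graph have splittings of linear size with a common synchronizing factor. Finally, two graphs with a common synchronizing extension have one whose size is at most a constant times the product of their sizes.
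\end{abstract}

\maketitle

\section{Introduction}\label{s0}

This article shows that the generalized road colouring problem has a positive solution for every strongly connected graph, provided that a small number of new vertices may be created by state splitting.

The road colouring theorem, conjectured in \cite{AGW} and proved by Trahtman in \cite{Tr}, says that a strongly connected aperiodic graph of constant out-degree has a synchronizing colouring. When out-degrees vary, colourings are replaced by right-resolving homomorphisms. In their classification of one-sided Markov chains, Ashley, Marcus and Tuncel asked whether every strongly connected graph $G$ has a unique minimal synchronizing factor, see \cite[Question~4.6]{AMT}. This is the {\em $O(G)$ conjecture}. MacDonald showed in \cite{Ma} that it follows from the {\em bunchy factor conjecture}, which predicts that the maximal bunchy factor $B(G)$ is a synchronizing factor of $G$. The latter conjecture is known for graphs whose minimal factor is a cycle of bunches and for almost bunchy graphs (see \cite{Ma}), and for weakly almost bunchy and bi-resolving graphs (see \cite{Mo}).

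Our main result, Theorem~\ref{thmmain}, makes no assumption on the shape of the graph. If $G$ has $n$ vertices and diameter $D$, then it has a splitting $\tG$ such that
\begin{displaymath}
|V(\tG)|\leq n+\min\{18n,\ 46D\log_2 n\}
\end{displaymath}
and $B(G)$ is a synchronizing factor of $\tG$. The graphs $G$ and $\tG$ present conjugate edge shifts. For graphs of logarithmic diameter only $O(\log^2 n)$ vertices are added. Moreover, one may start from an arbitrary colouring, say of degree $d$, and change it at no more than $\log_2 d$ vertices of $\tG$. This last bound is sharp.

The two conjectures amount to saying that no new vertices are needed. We do not prove this, and both conjectures remain open. What we obtain is that, in the sense of Corollaries~\ref{cor1} and~\ref{cor2}, they hold up to a constant factor in the number of vertices.

The closest earlier statement is \cite[Lemma~4]{AGW}: in the aperiodic case of constant out-degree, the higher edge graph $G^{[k]}$ has a synchronizing colouring for all large $k$. The idea of letting colours depend on the past comes from there. However, the size of $G^{[k]}$ grows exponentially with $k$. We are not aware of any earlier polynomial bound for the size of a suitable extension of a general graph.

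The proof has two parts. The first one shows that it is enough to be able to interchange two colours, at moments of our choice, at $\log_2 d$ vertices. It uses the stability relation of \cite{CKK,Ka} and Trahtman's device of comparing two minimal images which differ in one element. The second part makes these interchanges depend on a marker word. To synchronize a graph one only has to follow two vertices at a time, so the marker has to avoid only polynomially many words and can be chosen of logarithmic length.

Section~\ref{s1} collects the required notions from \cite{AMT,Ma} and defines splittings. The two parts of the proof are carried out in Sections~\ref{s2} and~\ref{s3}, and they are combined in Section~\ref{s4}. Section~\ref{s5} contains the applications to the two conjectures and an example.

\section{Preliminaries}\label{s1}

\subsection{Notation}\label{s1.1}

Graphs are finite and directed, have at least one edge, and may have loops and multiple edges. {\em All graphs are assumed to be strongly connected.} Two edges are {\em parallel} if they have the same source and the same target. Paths are written from left to right and $|u|$ is the number of edges in $u$. Each vertex is regarded as a trivial path. Maps on vertices act on the right. Logarithms are taken to base $2$.

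An {\em excursion} at a vertex $I$ is a non-trivial closed path at $I$ which meets $I$ only at its two ends. Each closed path at $I$ is uniquely a product of excursions. We will view it as a word and call these excursions its {\em letters}. If one closed path at $I$ occurs as a subpath of another, then it occurs as a block of consecutive letters.

\subsection{Right-resolvers}\label{s1.2}

A {\em right-resolver} $\Phi:G\to H$ is a surjective graph homomorphism which, for every $x\in V(G)$, maps the edges leaving $x$ bijectively onto the edges leaving $\Phi(x)$. We call $\Phi(\gamma)$ the {\em label} of a path $\gamma$ and denote by $G_I$ the fibre over $I\in V(H)$. For $x\in G_I$, a path $u$ starting at $I$ has a unique lift starting at $x$. The end of this lift is denoted $x\cdot u$.

The {\em degree} of $\Phi$ is the minimum of $|G_I\cdot u|$ over all paths $u$ starting at $I$. As $H$ is strongly connected, it does not depend on $I$. We say that $\Phi$ is {\em synchronizing} if $\deg\Phi=1$. This holds as soon as, for some $I$, any two $x,y\in G_I$ can be {\em merged}, that is $x\cdot u=y\cdot u$ for some $u$. If a synchronizing right-resolver $G\to H$ exists, we write $H\leq_S G$ and call $H$ a {\em synchronizing factor} of $G$ and $G$ a {\em synchronizing extension} of $H$.

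Two vertices $x,y\in G_I$ are {\em stable} for $\Phi$ provided that $x\cdot u$ and $y\cdot u$ can be merged for every path $u$ starting at $I$. The following facts are standard, cf. \cite[Section~9.1]{LM} and \cite[Section~3]{Ma}.

\begin{lemma}\label{lem1}
Let $\Psi:G\to K$ and $\Delta:K\to H$ be right-resolvers.
\begin{enumerate}[$($i$)$]
\item\label{lem1.1} We have $\deg(\Delta\Psi)\geq\deg\Delta\cdot\deg\Psi$ and $|V(G)|\geq \deg\Psi\cdot|V(K)|$.
\item\label{lem1.2} The map $\Delta\Psi$ is synchronizing if and only if both $\Delta$ and $\Psi$ are.
\item\label{lem1.3} If $\Psi$ is synchronizing, then any two vertices in a fibre of $\Psi$ are stable for $\Delta\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a path in $H$ starting at $I$. The set $K_I\cdot u$ has at least $\deg\Delta$ elements. For $J\in K_I$, the path $u$ carries $G_J$ onto at least $\deg\Psi$ vertices lying over $J\cdot u$. This gives the first inequality in \eqref{lem1.1}. The second one holds since every fibre of $\Psi$ has at least $\deg\Psi$ elements.

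Claim~\eqref{lem1.1} implies the ``only if'' part of \eqref{lem1.2}. For the converse, first collapse $K_I$ to one vertex and then collapse the fibre of $\Psi$ over that vertex. Finally, two vertices in a fibre of $\Psi$ remain in a common fibre of $\Psi$ after any path has been applied, which gives \eqref{lem1.3}.
\end{proof}

\subsection{Congruences}\label{s1.3}

A {\em congruence} for $\Phi:G\to H$ is an equivalence relation $\theta$ on $V(G)$ whose classes lie in fibres and such that $x\,\theta\,y$ implies $(x\cdot u)\,\theta\,(y\cdot u)$ for all $u$. The {\em quotient} $G/\theta$ has the $\theta$-classes as vertices, and an edge from $[x]$ to $[x\cdot a]$ for each edge $a$ leaving $\Phi(x)$. The map $\Phi$ factors as a composition of right-resolvers $G\to G/\theta\to H$. Stability is a congruence.

A {\em sibling pair} for $\Phi$ is a pair $(x\cdot a,x\cdot b)$, where $a$ and $b$ are parallel edges leaving $\Phi(x)$. We will say that $\Phi$ is {\em saturated} provided that the classes of the congruence generated by all sibling pairs are the whole fibres.

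\subsection{Bunchy graphs}\label{s1.4}

By \cite[Theorem~3.2 and Corollary~3.3]{AMT}, among the images of $G$ under right-resolvers there is a unique minimal one, denoted $M(G)$, and all right-resolvers $G\to M(G)$ induce the same map $\Sigma_G$ on vertices. The graph $G$ is called {\em bunchy} if, for every $x\in V(G)$, the map $\Sigma_G$ is injective on the set of targets of edges leaving $x$. The image of a bunchy graph under a right-resolver is again bunchy.

Fix a right-resolver $\Phi_0:G\to M(G)$, let $\approx$ be the congruence generated by its sibling pairs, and set $B(G):=G/{\approx}$. This is the maximal bunchy factor from \cite{Ma}.

\begin{lemma}\label{lem2}
The graph $B(G)$ is bunchy and the quotient map $\Phi:G\to B(G)$ is saturated.
\end{lemma}

\begin{proof}
We have $M(B(G))=M(G)$. By construction, the lifts of two parallel edges of $M(G)$ to a vertex of $B(G)$ are parallel. Hence $B(G)$ is bunchy, and every sibling pair for $\Phi_0$ is a sibling pair for $\Phi$. A congruence for $\Phi$ is also a congruence for $\Phi_0$. If it contains all sibling pairs for $\Phi$, it therefore contains $\approx$.
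\end{proof}

We will need the following result of MacDonald \cite{Ma}, see also \cite[Section~3]{Mo}.

\begin{theorem}\label{thm3}
Up to isomorphism, a graph has at most one synchronizing factor which is both bunchy and $\leq_S$-minimal.
\end{theorem}

\subsection{Splittings}\label{s1.5}

A {\em dictionary} for $G$ is a finite set $\cT$ of paths in $G$ which contains all trivial paths and is closed under taking prefixes. Let $N$ be the maximal length of a path in $\cT$. For a path $w$, denote by $\langle w\rangle$ the longest suffix of $w$ which belongs to $\cT$. Since $\cT$ is closed under prefixes, we have
\begin{equation}\label{eq1}
\langle\langle w\rangle u\rangle=\langle wu\rangle,\qquad\text{ and }\qquad
\langle wu\rangle=\langle u\rangle\ \text{ whenever }\ |u|\geq N.
\end{equation}
The {\em splitting} $G_{\cT}$ has as vertices the paths $\langle w\rangle$ with $|w|\geq N$. For each vertex $v$ and each edge $e$ of $G$ leaving the end of $v$, it has an edge $(v,e)$ from $v$ to $\langle ve\rangle$. This is the pattern matching automaton of \cite{AC}. If $\cT$ consists of all paths of length less than $k$, then $G_{\cT}$ is the {\em higher edge graph} $G^{[k]}$.

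By \eqref{eq1}, the graph $G_{\cT}$ is strongly connected and $\pi:(v,e)\mapsto e$ is a right-resolver $G_{\cT}\to G$ for which every path of length $N$ collapses a fibre. In particular, $\pi$ is synchronizing and induces a conjugacy of edge shifts. Clearly, $|V(G_{\cT})|\leq|\cT|$.

\begin{lemma}\label{lem4}
If $G\leq_S K$ and $k>N$, then $G_{\cT}\leq_S K^{[k]}$.
\end{lemma}

\begin{proof}
Let $\Psi:K\to G$ be a synchronizing right-resolver. By \eqref{eq1}, the assignment $(w,e)\mapsto(\langle\Psi(w)\rangle,\Psi(e))$ is a homomorphism $K^{[k]}\to G_{\cT}$. It is bijective on outgoing edges, and hence surjective as $G_{\cT}$ is strongly connected. Its composition with $\pi$ equals the composition $K^{[k]}\to K\to G$, which is synchronizing. Now apply Lemma~\ref{lem1}\eqref{lem1.2}.
\end{proof}

\section{Interchanging colours at few vertices}\label{s2}

In this and the next section, $\Phi:G\to B$ is a saturated right-resolver of degree $d\geq2$. We let $n$ be the number of vertices of $G$ and $D$ its diameter. Fix a vertex $I$ of $B$ with the smallest fibre, and set $Q:=G_I$ and $f:=|Q|$. Then
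\begin{equation}\label{eq2}
2\leq d\leq f\qquad\text{ and }\qquad f\cdot|V(B)|\leq n.
\end{equation}

\subsection{A chain of congruences}\label{s2.1}

\begin{lemma}\label{lem5}
There are an integer $m$ with $1\leq m\leq\log d$, sibling pairs $(x_i\cdot a_i,x_i\cdot b_i)$ for $i=1,\dots,m$, and congruences $\theta_0\subset\theta_1\subset\dots\subset\theta_m$ with the following properties.
\begin{enumerate}[$($i$)$]
\item\label{lem5.1} The relation $\theta_0$ is equality, and $\theta_i$ is generated by $\theta_{i-1}$ and $(x_i\cdot a_i,x_i\cdot b_i)$.
\item\label{lem5.2} The graph $G/\theta_i$ has at most $n/2^i$ vertices.
\item\label{lem5.3} The right-resolver $G/\theta_m\to B$ is synchronizing.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta_i$ for the map $G/\theta_i\to B$. Suppose that $\theta_{i-1}$ has been constructed and that $\Delta_{i-1}$ is not synchronizing. The stability relation of $\Delta_{i-1}$ pulls back to a congruence for $\Phi$ whose classes are not the whole fibres. As $\Phi$ is saturated, this congruence omits some sibling pair $(x_i\cdot a_i,x_i\cdot b_i)$. Define $\theta_i$ by \eqref{lem5.1}.

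The right-resolver $G/\theta_{i-1}\to G/\theta_i$ identifies two vertices which are not stable for $\Delta_{i-1}$. By Lemma~\ref{lem1}\eqref{lem1.3}, its degree is at least two. Thus, by Lemma~\ref{lem1}\eqref{lem1.1}, both the number of vertices and the degree over $B$ are at least halved when we pass from $\theta_{i-1}$ to $\theta_i$. The process therefore stops after at most $\log d$ steps.
\end{proof}

We fix these data from now on. Note that $a_i\neq b_i$ and that $m\leq f-1$.

\subsection{A monoid with a constant map}\label{s2.2}

Fix $y_0\in Q$. Assume that we are given paths $v_1,\dots,v_m$ in $B$, starting at $I$, such that
\begin{equation}\label{eq3}
y_0\cdot v_i\ \text{ is $\theta_{i-1}$-equivalent to }\ x_i.
\end{equation}
For every path $w$ from the target of $a_i$ to $I$, define $\sigma_{i,w}:Q\to Q$ by
\begin{displaymath}
q\,\sigma_{i,w}:=
\begin{cases}
q\cdot v_ib_iw,& q=y_0;\\
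q\cdot v_ia_iw,& q\neq y_0.
\end{cases}
\end{displaymath}
Let $S$ be the monoid of transformations of $Q$ generated by all $\sigma_{i,w}$ and all maps $q\mapsto q\cdot u$, where $u$ is a closed path at $I$.

\begin{proposition}\label{prop6}
The monoid $S$ contains a constant map.
\end{proposition}

\begin{proof}
Let $\rho$ be the minimal size of the image of an element of $S$, and let $S_0$ be the set of elements for which it is attained. For $x,y$ in a common fibre $G_J$, write $x\equiv y$ provided that $(x\cdot u)\tau=(y\cdot u)\tau$ for all paths $u$ from $J$ to $I$ and all $\tau\in S_0$. This is a congruence for $\Phi$.

Since $G$ is strongly connected, $S$ is transitive on $Q$. Hence some element of $S_0$ has an image $C$ which contains $y_0$. Take any $i$, any $w$ as above and any $\tau\in S_0$. Consider the two maps
\begin{displaymath}
q\mapsto q\,\sigma_{i,w}\tau\qquad\text{ and }\qquad q\mapsto(q\cdot v_ia_iw)\tau
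\end{displaymath}
from $C$ to $Q\tau$. Both sets have $\rho$ elements, and both maps are injective by minimality of $\rho$. Thus they are bijections. They agree on $C\setminus\{y_0\}$, so they also agree at $y_0$. As $w$ and $\tau$ were arbitrary, we obtain
\begin{equation}\label{eq4}
y_0\cdot v_ia_i\equiv y_0\cdot v_ib_i.
\end{equation}

If $\theta_{i-1}$ is contained in $\equiv$, then \eqref{eq3} and \eqref{eq4} give $x_i\cdot a_i\equiv x_i\cdot b_i$, so $\theta_i$ is contained in $\equiv$. By induction, $\theta_m$ is contained in $\equiv$. By Lemma~\ref{lem5}\eqref{lem5.3}, there is a closed path $u$ at $I$ such that $Q\cdot u$ lies in one $\theta_m$-class. For $\tau\in S_0$, the map $q\mapsto(q\cdot u)\tau$ is then constant.
\end{proof}

\section{Markers}\label{s3}

\subsection{Two short excursions}\label{s3.1}

Let $\delta$ be the diameter of $B$ and set $h:=2\delta+1$. Since $\delta<|V(B)|$, $\delta\leq D$ and $D\geq1$, we have
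\begin{equation}\label{eq5}
h\leq\min\{2|V(B)|,\ 3D\}.
\end{equation}

\begin{lemma}\label{lem7}
There are two different excursions $\alpha$ and $\beta$ at $I$, each of length at most $h$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a shortest non-trivial closed path at $I$. It is a simple cycle of length at most $\delta+1$, so it does not contain both $a_1$ and $b_1$. As $B$ is strongly connected, some edge $e$ which is not in $\alpha$ has its source on $\alpha$. To obtain $\beta$, follow $\alpha$ from $I$ to the source of $e$, traverse $e$, and return to $I$ along a shortest path.
\end{proof}

\subsection{Routes and connectors}\label{s3.2}

For $1\leq i\leq m$ and $z\in Q$, choose a shortest path in $G/\theta_{i-1}$ from the class of $z\cdot\alpha^{i-1}\beta$ to the class of $x_i$. Denote its label by $r_{i,z}$ and define the {\em route}
\begin{displaymath}
u_{i,z}:=\alpha^{i-1}\beta\, r_{i,z}.
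\end{displaymath}
Then $z\cdot u_{i,z}$ is $\theta_{i-1}$-equivalent to $x_i$. For a fixed $z$, none of the paths $u_{1,z},\dots,u_{m,z}$ is a prefix of another. By Lemma~\ref{lem5}\eqref{lem5.2}, we have $|r_{i,z}|\leq\min\{n/2^{i-1},D\}$, and hence
\begin{equation}\label{eq6}
\sum_{i=1}^m|r_{i,z}|\leq\min\{2n,\ D\log d\}.
\end{equation}
Furthermore, $r_{i,z}$ returns to $I$ at most $f-1$ times, since a shortest path does not repeat a vertex.

We now fix two families of paths in $B$.
\begin{itemize}
\item For each $(p,q,p',q')\in Q^4$, choose a shortest path $g$ such that $p\cdot g=p'$ and $q\cdot g=q'$, if there is one. We call it an {\em initial connector}.
\item For each $i$ and each $(z,q,p',q')\in Q^4$, choose a shortest path $w$ such that
\begin{displaymath}
z\cdot u_{i,z}b_iw=p'\qquad\text{ and }\qquad q\cdot u_{i,z}a_iw=q',
\end{displaymath}
if there is one. We call $w$ a {\em connector}, and we call $u_{i,z}a_iw$ and $u_{i,z}b_iw$ {\em fillers}.
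\end{itemize}
Initial connectors and fillers are closed paths at $I$, and every route is a prefix of a filler. There are at most $(2m+1)f^4$ initial connectors and fillers altogether. Along a connector or an initial connector, the pair of vertices being transported does not repeat, so it lies in $Q\times Q$ at most $f^2$ times. Consequently, each initial connector and each filler has at most
\begin{displaymath}
m+(f-1)+f^2\leq 2f^2
\end{displaymath}
letters.

\subsection{Choice of the marker}\label{s3.3}

A {\em border} of a word is a non-empty proper prefix which is also a suffix. Two different occurrences of a word without borders cannot overlap. The count of such words below is classical, cf. \cite{Ni}.

\begin{lemma}\label{lem8}
There is a word $\mu$ in $\alpha$ and $\beta$ with at most $13\log f$ letters and the following properties.
\begin{enumerate}[$($i$)$]
\item\label{lem8.1} The word $\mu$ has no border, ends in $\beta$ and contains $\beta$ at least twice.
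\item\label{lem8.2} If $g$ is an initial connector, $\varphi_1,\dots,\varphi_k$ are fillers and $k,N\geq0$, then $\mu$ occurs in
\begin{displaymath}
\alpha^N g\,\mu\,\varphi_1\,\mu\,\varphi_2\cdots\mu\,\varphi_k\,\alpha^N
\end{displaymath}
only in the $k$ displayed places.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $j:=\lceil7\log f\rceil+5$. Then $j\leq13\log f$ and $2^{j-3}\geq4f^7$. Consider the $2^{j-2}$ words with $j$ letters which begin with $\alpha$ and end in $\beta$. If such a word has a border, then its shortest border has $l$ letters for some $2\leq l\leq j/2$. For each such $l$, the proportion of words having a border with $l$ letters is $2^{-l}$. Hence at least $2^{j-3}$ of our words have no border.

Discard $\alpha^{j-1}\beta$. Discard also every word which occurs in a filler or in $\alpha^jg$ for an initial connector $g$. As our words end in $\beta$, a word of the latter kind is determined by the position of its last letter in the filler or in $g$. So the number of discarded words is at most
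\begin{displaymath}
1+(2m+1)f^4\cdot2f^2\leq1+(2f-1)\cdot2f^6<4f^7.
\end{displaymath}
Let $\mu$ be any remaining word without a border. It satisfies \eqref{lem8.1}.

An occurrence of $\mu$ in the word from \eqref{lem8.2} which is not displayed cannot overlap a displayed one. It cannot end in either of the two factors $\alpha^N$, since $\mu$ ends in $\beta$. It therefore lies in $\alpha^Ng$ or in one of the $\varphi_l$, and both possibilities have been excluded.
\end{proof}

\section{Synchronization of a small splitting}\label{s4}

\subsection{The construction}\label{s4.1}

We keep the setup of Sections~\ref{s2} and~\ref{s3}. Set $z:=y_0\cdot\mu$ and $v_i:=\mu\,u_{i,z}$. These paths satisfy \eqref{eq3}, so they define a monoid $S$ as in Subsection~\ref{s2.2}. Let $P$ and $P_i$ be the lifts of $\mu$ and $v_i$, respectively, which start at $y_0$. Each $P_i$ begins with $P$, and none of the $P_i$ is a prefix of another.

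Let $\cT$ be the dictionary consisting of the trivial paths and all prefixes of $P_1,\dots,P_m$. Let $N$ be the maximal length of its elements, and let $\pi:\tG:=G_{\cT}\to G$ be the corresponding splitting.

Define $\tPhi:\tG\to B$ to agree with $\Phi\pi$, except that at the vertex $P_i$ the labels $a_i$ and $b_i$ are interchanged, for each $i$. As $a_i$ and $b_i$ are parallel, $\tPhi$ is a right-resolver. An edge of $\tG$ on which $\tPhi$ and $\Phi\pi$ differ will be called a {\em switch}.

By \eqref{eq1}, a path in $\tG$ which starts at $v$ and projects to $\gamma$ ends at $\langle v\gamma\rangle$. In particular, a switch can only be traversed immediately after an occurrence of some $P_i$ in $v\gamma$.

\subsection{Auxiliary lemmata}\label{s4.2}

\begin{lemma}\label{lem9}
A path in $\tG$ whose $\tPhi$-label is a power of $\alpha$ contains at most $2N$ switches.
\end{lemma}

\begin{proof}
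Assume that the path starts at $v$, projects to $\gamma$ and contains $k$ switches. The $\Phi$-label of $\gamma$ is obtained from a power of $\alpha$ by replacing $k$ edges with parallel ones. So each of its letters which differs from $\alpha$ contains a switch.

Each switch is preceded by an occurrence of some $P_i$ in $v\gamma$, and this begins with an occurrence of $P$. Since no $P_i$ is a prefix of another, different switches give different occurrences of $P$. At most $|v|\leq N$ of these begin inside $v$. The others lie in $\gamma$. By Lemma~\ref{lem8}\eqref{lem8.1}, they do not overlap and each of them contains at least two switches. Hence $k\leq N+k/2$.
\end{proof}

\begin{lemma}\label{lem10}
Let $\gamma_0\gamma$ be a path in $G$ such that $\gamma_0$ has label $\alpha^N$ and $\gamma$ has label
\begin{displaymath}
g\cdot\mu\,u_{i_1,z}\,c_1w_1\cdot\mu\,u_{i_2,z}\,c_2w_2\cdots\mu\,u_{i_k,z}\,c_kw_k\cdot\alpha^N,
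\end{displaymath}
where $g$ is an initial connector, $c_l\in\{a_{i_l},b_{i_l}\}$, and each $u_{i_l,z}c_lw_l$ is a filler. Consider the lift of $\gamma$ to $\tG$ which starts at $\langle\gamma_0\rangle$. Its switches are exactly the edges over those $c_l$ for which $\gamma$ is at $y_0$ at the beginning of the $l$-th displayed factor $\mu$.
\end{lemma}

\begin{proof}
Suppose that the lift is at the vertex $P_i$ at some moment. Then an occurrence of $P_i$ in $\gamma_0\gamma$ ends at this moment. By Lemma~\ref{lem8}\eqref{lem8.2}, it begins with a displayed factor $\mu$, say the $l$-th one, and $\gamma$ is at $y_0$ there. As no route starting from $z$ is a prefix of another, $i=i_l$ and the next edge is the one over $c_l$.

Conversely, suppose that $\gamma$ is at $y_0$ at the beginning of the $l$-th displayed factor $\mu$. Then $P_{i_l}$ is a suffix of the part of $\gamma_0\gamma$ which precedes $c_l$. A longer suffix belonging to $\cT$ would be a prefix of some $P_i$, and would give a second occurrence of $\mu$ in $\mu\,u_{i,z}$. This contradicts Lemma~\ref{lem8}\eqref{lem8.2}, because $u_{i,z}$ is a prefix of a filler. Therefore the lift is at $P_{i_l}$, and the edge over $c_l$ is a switch.
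\end{proof}

\subsection{Main result}\label{s4.3}

\begin{theorem}\label{thmmain}
Let $G$ be a graph with $n$ vertices and diameter $D$, and let $\Phi:G\to B$ be a saturated right-resolver of degree $d$. Then there are a splitting $\pi:\tG=G_{\cT}\to G$ and a synchronizing right-resolver $\tPhi:\tG\to B$ with the following properties.
\begin{enumerate}[$($i$)$]
\item\label{thmmain.1} The number of non-trivial paths in $\cT$, and hence also $|V(\tG)|-n$, is at most $\min\{18n,\ 46D\log n\}$.
\item\label{thmmain.2} The map $\tPhi$ is obtained from $\Phi\pi$ by interchanging two parallel labels at each of at most $\log d$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d=1$, take $\tG=G$ and $\tPhi=\Phi$. Otherwise, take $\cT$ and $\tPhi$ as in Subsection~\ref{s4.1}. Claim~\eqref{thmmain.2} holds since $m\leq\log d$.

The non-trivial paths in $\cT$ are counted by the edges of the tree formed by $P_1,\dots,P_m$. This tree consists of the lifts of $\mu$, of $\alpha^{m-1}$, of $m$ copies of $\beta$ and of the paths $r_{i,z}$. By Lemmata~\ref{lem7} and~\ref{lem8} and by \eqref{eq6}, it has at most
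\begin{displaymath}
15\,h\log f+\min\{2n,\ D\log d\}
\end{displaymath}
edges. By \eqref{eq5}, this is at most $46D\log n$. Every positive integer $f$ satisfies $\log f\leq0.53f$, so \eqref{eq2} and \eqref{eq5} show that it is also at most $18n$. This proves claim~\eqref{thmmain.1}.

It remains to merge two arbitrary vertices of $\tG$ lying over $I$. First apply a large power of $\alpha$ to both. By Lemma~\ref{lem9}, we may choose it so that neither of the two paths has a switch in its last $N$ letters. The resulting vertices then have the form $\langle\gamma_0\rangle$ and $\langle\gamma_0'\rangle$, where $\gamma_0$ and $\gamma_0'$ are paths in $G$ with $\Phi$-label $\alpha^N$. Let $p_0,q_0\in Q$ be their ends.

By Proposition~\ref{prop6}, some product of generators of $S$ sends $p_0$ and $q_0$ to the same vertex. Follow the pair along this product and stop as soon as its two entries coincide. On a pair which does not contain $y_0$, the generator $\sigma_{i,w}$ acts as the closed path $v_ia_iw$. Also, $\sigma_{i,w}$ followed by a closed path $u$ equals $\sigma_{i,wu}$. We thus obtain pairs $(p_l,q_l)$, for $1\leq l\leq k+1$, such that
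\begin{itemize}
\item $(p_1,q_1)=(p_0\cdot g,q_0\cdot g)$ for some closed path $g$;
\item for $1\leq l\leq k$, exactly one of $p_l$ and $q_l$ equals $y_0$, and $(p_{l+1},q_{l+1})$ is the image of $(p_l,q_l)$ under some $\sigma_{i_l,w_l}$;
\item $p_{k+1}=q_{k+1}$.
\end{itemize}
Without changing any of these pairs, we may replace $g$ by an initial connector and each $w_l$ by a connector. Indeed, if $p_l=y_0$, use the connector chosen for $i_l$ and $(z,q_l\cdot\mu,p_{l+1},q_{l+1})$, and proceed symmetrically if $q_l=y_0$.

Let $\gamma$ be the path in $G$ which starts at $p_0$ and has label
\begin{displaymath}
g\cdot v_{i_1}c_1w_1\cdot v_{i_2}c_2w_2\cdots v_{i_k}c_kw_k\cdot\alpha^N,
\qquad\text{ where }\qquad
c_l=\begin{cases}b_{i_l},&p_l=y_0;\\ a_{i_l},&p_l\neq y_0.\end{cases}
\end{displaymath}
By the definition of $\sigma_{i,w}$, this path is at $p_l$ at the beginning of the factor $v_{i_l}$, and at $p_{k+1}$ at the beginning of the final factor $\alpha^N$. Define $\gamma'$ in the same way using $q_0,q_1,\dots,q_k$.

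Lift $\gamma$ and $\gamma'$ to $\tG$, starting at $\langle\gamma_0\rangle$ and $\langle\gamma_0'\rangle$. By Lemma~\ref{lem10}, the switches in either lift are exactly the edges over those $c_l$ which equal $b_{i_l}$. Hence both lifts have the same $\tPhi$-label, namely
\begin{displaymath}
g\cdot v_{i_1}a_{i_1}w_1\cdot v_{i_2}a_{i_2}w_2\cdots v_{i_k}a_{i_k}w_k\cdot\alpha^N.
\end{displaymath}
Since $p_{k+1}=q_{k+1}$, the paths $\gamma$ and $\gamma'$ have a common suffix of length at least $N$. By \eqref{eq1}, the two lifts end at the same vertex. Therefore $\tPhi$ is synchronizing.
\end{proof}

\begin{remark}\label{rem12}
The construction takes polynomial time. Stability relations, quotients and $B(G)$ can be computed in polynomial time by \cite[Section~7]{Ma}. Routes and connectors are shortest paths in graphs with at most $n^2$ vertices, and the marker is selected from a list of $O(f^7)$ words.
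\end{remark}

\section{Applications and an example}\label{s5}

\subsection{Bunchy factors}\label{s5.1}

\begin{corollary}\label{cor1}
Let $G$ be a graph with $n$ vertices and diameter $D$.
\begin{enumerate}[$($i$)$]
\item\label{cor1.1} There is a splitting $\tG$ of $G$ with at most $\min\{19n,\ n+46D\log n\}$ vertices such that $B(G)\leq_S\tG$.
\item\label{cor1.2} We have $B(G)\leq_S G^{[k]}$ for every $k>46D\log n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Claim~\eqref{cor1.1} follows from Lemma~\ref{lem2} and Theorem~\ref{thmmain}. The dictionary used there is closed under prefixes, so its paths have length at most $46D\log n$. Now claim~\eqref{cor1.2} follows from Lemma~\ref{lem4}, with $K=G$, and Lemma~\ref{lem1}\eqref{lem1.2}.
\end{proof}

\subsection{Common factors and common extensions}\label{s5.2}

A graph has only finitely many synchronizing factors. Hence the $O(G)$ conjecture is equivalent to the statement that any two synchronizing factors of a graph have a common synchronizing factor. This statement becomes true after splittings of linear size.

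\begin{corollary}\label{cor2}
Let $H_1$ and $H_2$ be synchronizing factors of a graph $G$, with $n_1$ and $n_2$ vertices, respectively.
\begin{enumerate}[$($i$)$]
\item\label{cor2.1} There are splittings $\tH_i$ of $H_i$ with at most $19n_i$ vertices such that $\tH_1$ and $\tH_2$ have a common synchronizing factor.
\item\label{cor2.2} The graphs $H_1$ and $H_2$ have a common synchronizing extension with at most $361\,n_1n_2$ vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\tH_i$ be given by Corollary~\ref{cor1}\eqref{cor1.1}, and let $O_i$ be a $\leq_S$-minimal synchronizing factor of $B(H_i)$. Then $O_i$ is bunchy and $O_i\leq_S\tH_i$. By Lemma~\ref{lem4}, for large $k$ both $\tH_1$ and $\tH_2$ are synchronizing factors of $G^{[k]}$. Theorem~\ref{thm3}, applied to $G^{[k]}$, gives $O_1\cong O_2$. This proves claim~\eqref{cor2.1}.

Write $O$ for this common factor and fix synchronizing right-resolvers $\tH_i\to O$. In the fibre product $\tH_1\times_O\tH_2$, choose a strongly connected component $K$ which no edge leaves. Both projections $K\to\tH_i$ are right-resolvers. Two vertices $(x,y)$ and $(x,y')$ of $K$ are merged by the lift to $x$ of any path in $O$ which merges $y$ and $y'$. So the first projection is synchronizing and, by symmetry, so is the second. Thus $H_i\leq_S\tH_i\leq_S K$ for $i=1,2$, and $K$ has at most $19n_1\cdot19n_2$ vertices.
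\end{proof}

\subsection{The number of recoloured vertices is optimal}\label{s5.3}

Let $m\geq1$ and let $B$ have vertices $I,J_1,\dots,J_m$. For each $i$, let $B$ have one edge from $I$ to $J_i$ and two edges $a_i,b_i$ from $J_i$ to $I$. Define $G$ on the vertex set $V(B)\times\{0,1\}^m$ by letting the lifts of $b_i$ change the $i$-th coordinate and the lifts of all other edges preserve all coordinates. The projection $\Phi:G\to B$ is a saturated right-resolver of degree $d=2^m$.

Let $\pi:\tG\to G$ be any splitting, and let $\tPhi:\tG\to B$ be a right-resolver which agrees with $\Phi\pi$ on vertices. Suppose that, for some $i$, the two maps also agree on all edges leaving vertices over $J_i$. Then a path in $\tG$ changes the $i$-th coordinate exactly when its $\tPhi$-label contains $b_i$ an odd number of times. Two vertices with different $i$-th coordinates can therefore never be merged.

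Consequently, a synchronizing $\tPhi$ of this kind differs from $\Phi\pi$ at some vertex over each $J_i$, that is at no fewer than $m=\log d$ vertices. The bound in Theorem~\ref{thmmain}\eqref{thmmain.2} thus cannot be improved, however large the splitting is allowed to be.

\end{document}
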